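\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\title{A short proof that bold play is not optimal\\ under an irrational house limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schweinsberg proved that in subfair red-and-black with an irrational limit
on the stakes, bold play is not optimal. We give a short, elementary and
self-contained proof. If bold play could not be improved, the marginal value
of money would grow by a fixed factor with every win, and this quickly leads
to a contradiction. The method also covers every limit below $1/3$ that is
not the reciprocal of an integer.
\end{abstract}

\section{Introduction}

Fix $0<w<1/2$ and $0<\ell<1/2$. A gambler with a fortune in $[0,1]$ wants to
reach $1$. Each bet is at even odds and is won with probability $w$, and no
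stake may exceed $\ell$. \emph{Bold play} stakes
\[
s(x)=\min\{\ell,\,x,\,1-x\}
\]
at fortune $x$. Let $Q(x)$ be the probability that bold play started at $x$
reaches $1$.

\begin{theorem}[Schweinsberg \cite{S}]\label{main}
If $\ell$ is irrational, then there exist $f\in(0,1)$ and $\eps\in(0,s(f))$
such that
\[
wQ(f+s(f)-\eps)+(1-w)Q(f-s(f)+\eps)>Q(f).
\]
\end{theorem}

\paragraph{Previous results.}
Bold play is optimal when there is no limit (Dubins and Savage \cite{DS}) and
when $1/\ell$ is an integer (Wilkins \cite{W}). Heath, Pruitt and Sudderth
\cite{HPS} showed that it is not optimal for sufficiently small $w$ if
$\ell<1/3$ and $1/\ell$ is not an integer, or if $\ell\in(1/3,1/2)$ is
irrational. Theorem~\ref{main} removes the restriction on $w$ for irrational
$\ell$. Chen, Chung, Hsiau and Yao \cite{CCHY} obtained partial results,
mostly by Schweinsberg's method, towards the conjecture that bold play is not
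optimal for any $w<1/2$ and any rational $\ell$ with $1/\ell$ not an integer.

The only earlier proof of Theorem~\ref{main} that I know is the original one.
It shows that $Q(x)-Q(x-\eps)$ is at least of order $\eps^{-\log_2(1-w)}$ if
bold play can lead from $x$ to $1-\ell$, and of smaller order otherwise. The
second estimate is the hard part. It uses two coupled gamblers, five lemmas,
and a supermartingale along a sequence of stopping times. An induction on the
arithmetic form of the fortunes that lead to $1-\ell$ completes that proof.

\paragraph{What is new.}
Section~\ref{proof} is a complete proof of Theorem~\ref{main} that needs none
of this machinery. We assume \emph{at the outset} that bold play cannot be
improved. One subtraction then gives the inequality \eqref{K} below, which
replaces the hard estimate. The arithmetic induction is replaced by the sign of
one rational coefficient.

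Three ideas are taken from \cite{S}: studying the left increments of $Q$;
lowering the stake slightly so that a loss lands on a chosen fortune, which
goes back to \cite{HPS}; and the fortunes $2^{-k}(1-m\ell)+n\ell$ of Step~3.
No result of those papers is used. Our proof is by contradiction, so unlike
that of \cite{S} it does not say where $f$ lies.

Section~\ref{rational}, which is not needed for Theorem~\ref{main}, uses the
same method to remove the restriction on $w$ from the remaining cases of
\cite{HPS}.

\begin{theorem}\label{ext}
The conclusion of Theorem~\ref{main} also holds, for every $0<w<1/2$, if
$\ell<1/3$ and $1/\ell$ is not an integer.
\end{theorem}

This proves the conjecture of \cite{CCHY} for $\ell<1/3$. I claim no priority
for those cases of it that are already covered in \cite{CCHY}. Rational limits
in $(1/3,1/2)$ are not treated here.

\section{Proof of Theorem \ref{main}}\label{proof}

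Put $p=w$, $q=1-w$ and $r=p/q<1$. We have $Q(0)=0$, $Q(1)=1$ and
\begin{equation}\label{rec}
Q(x)=pQ(x+s(x))+qQ(x-s(x)).
\end{equation}
Moreover $Q$ is nondecreasing and $Q(x)\le x$. Indeed, since the maps
$x\mapsto x\pm s(x)$ are nondecreasing and $p<q$, both properties hold by
induction on $n$ for the probability of reaching $1$ within $n$ bets.

Suppose that the conclusion of the theorem fails. Together with \eqref{rec},
this says that
\begin{equation}\label{opt}
Q(f)\ge pQ(f+t)+qQ(f-t)\qquad\text{for } 0<f<1,\ \ 0<t\le s(f).
\end{equation}

\subsection*{Step 1. The marginal value of money}

For $0<x\le1$ and small $\eps>0$ let $\Delta_\eps(x)=Q(x)-Q(x-\eps)\ge0$. Since
$\Delta_\eps(1)\ge\eps>0$, we can define
\[
D(x)=\liminf_{\eps\downarrow0}\frac{\Delta_\eps(x)}{\Delta_\eps(1)}\in[0,\infty].
\]
Clearly $D(1)=1$. For fixed $x$ and small $\eps$, \eqref{rec} gives
\[
\Delta_\eps(x)=
\begin{cases}
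p\,\Delta_{2\eps}(2x), & 0<x\le\ell,\\
p\,\Delta_\eps(x+\ell)+q\,\Delta_\eps(x-\ell), & \ell<x\le1-\ell,\\
q\,\Delta_{2\eps}(2x-1), & 1-\ell<x\le1.
\end{cases}
\]
In particular $\Delta_\eps(1)=q\,\Delta_{2\eps}(1)$. Dividing by this quantity
and taking lower limits, we get
\begin{align}
D(x)&=rD(2x), && 0<x\le\ell, \tag{A}\label{A}\\
D(x)&\ge pD(x+\ell)+qD(x-\ell), && \ell<x\le1-\ell, \tag{B}\label{B}\\
D(x)&=D(2x-1), && 1-\ell<x\le1. \tag{C}\label{C}
\end{align}

Now let $0<x<1$ and $0<\eps<s(x)$. Since $s(x)-\eps\le s(x-\eps)$, we may
apply \eqref{opt} with $f=x-\eps$ and $t=s(x)-\eps$:
\[
Q(x-\eps)\ge pQ(x+s(x)-2\eps)+qQ(x-s(x)).
\]
Subtracting this from \eqref{rec} gives
$\Delta_\eps(x)\le p\,\Delta_{2\eps}(x+s(x))$, and therefore
\begin{equation}
D(x)\le rD(x+s(x)),\qquad 0<x<1. \tag{K}\label{K}
\end{equation}
Finitely many consecutive wins take any $x>0$ to $1$, so \eqref{K} implies that
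$D\le1$ everywhere.

\subsection*{Step 2. A set on which $D$ vanishes}

Let
\[
E=(0,1]\cap\{a+b\ell:\ a,b\in\mathbb Q,\ a\le0\},
\qquad M=\sup_{x\in E}D(x)\le 1 .
\]
Since $\ell$ is irrational, $1\notin E$. Let $x\in E$.

If $x\le1-\ell$, then $x+s(x)$ equals $2x$ or $x+\ell$, so it lies in $E$.
Hence $D(x)\le rM$ by \eqref{K}.

If $x>1-\ell$, replace $x$ by $2x-1$. This keeps the point in $E$, preserves
the value of $D$ by \eqref{C}, and doubles the positive distance to $1$. After
finitely many such replacements we are in the previous case, so again
$D(x)\le rM$.

Thus $M\le rM$, and so $D=0$ on $E$.

\subsection*{Step 3. A point of that set where $D$ is positive}

Choose the integer $m\ge1$ for which $y=1-m\ell$ lies in $(\ell,2\ell]$. By
\eqref{B}, $D(y)\ge p^mD(1)>0$. Choose $k\ge1$ so large that
$u=2^{-k}y\le1-2\ell$. By \eqref{B} and \eqref{A},
\[
D(u+\ell)\ge qD(u)=qr^kD(y)>0 .
\]
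Starting from $u+\ell$, keep adding $\ell$ until the point
$z=u+n\ell\in(1-\ell,1]$ is reached. By \eqref{K}, $D$ stays positive at each
addition. So $D(2z-1)=D(z)>0$ by \eqref{C}. But
\begin{equation}\label{point}
2z-1=(2^{1-k}-1)+(2n-2^{1-k}m)\,\ell
\end{equation}
lies in $E$. This contradicts Step~2 and proves Theorem~\ref{main}. \qed

\section{A supplement: proof of Theorem \ref{ext}}\label{rational}

Let $L=1/\ell>3$ be a non-integer, and assume \eqref{opt} again. Irrationality
was used above only to see that $1\notin E$. So Step~1 and the construction in
Step~3 remain valid. Call a number \emph{dyadic} if it is an integer divided by
a power of $2$.

\subsection*{Case 1: $L$ is not dyadic}

Replace $E$ by
\[
E'=\{x\in(\ell,1]:\ (1-x)/\ell\text{ is not dyadic}\}.
\]
Then $1\notin E'$. If $x\in E'$ and $x\le1-\ell$, then
$x+s(x)=x+\ell\in E'$. If $x\in E'$ and $x>1-\ell$, then $2x-1\in E'$, because
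$1-2\ell>\ell$. So the argument of Step~2 gives $D=0$ on $E'$. In Step~3 we may
take $k=1$, since $y/2\le\ell<1-2\ell$. The point \eqref{point} is then an
integer multiple of $\ell$ in $(\ell,1]$, so it lies in $E'$. This is a
contradiction.

\subsection*{Case 2: $L$ is dyadic}

Write $L$ as an odd integer divided by $2^d$, where $d\ge1$. All arguments of
functions below are dyadic. Put $h(x)=D(\ell x)$ for $0<x\le L$.

\paragraph{Digit sums.}
For dyadic $t$ of either sign, let $\sigma(t)$ be $\lfloor t\rfloor$ plus the
number of ones in the terminating binary expansion of $t-\lfloor t\rfloor$. Then
\begin{gather}
\sigma(t+1)=\sigma(t)+1\ \text{ for all }t,\qquad
\sigma(2t)=\sigma(t)\ \text{ for }0\le t<1, \label{sig}\\
\sigma(t+t')=\sigma(t)+\sigma(t')-c(t,t'). \label{carry}
\end{gather}
Here $c(t,t')\ge0$ is the number of carries when the fractional parts of $t$ and
$t'$ are added in binary, including a carry into the units place.

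We first show that
\begin{equation}\label{hb}
0<h(L-t)\le r^{\sigma(t)}\qquad\text{for }0\le t<L-1 .
\end{equation}
If $t\ge1$, then \eqref{B} and \eqref{K} give
$p\,h(L-t+1)\le h(L-t)\le r\,h(L-t+1)$. If $t<1$, then \eqref{C} gives
$h(L-t)=h(L-2t)$, and $2t<L-1$. The corresponding moves $t\mapsto t-1$ and
$t\mapsto2t$ take any dyadic $t\ge 0$ to $0$ in finitely many steps. So
\eqref{hb} follows from \eqref{sig} and $h(L)=1$. By \eqref{A}, $h$ is positive
on $(0,1]$ as well.

\paragraph{A normalization.}
Define
\[
g(x)=r^{-\sigma(-x)}h(x)\quad(0<x\le L),\qquad
\rho(x)=\frac{g(x+1)}{g(x)}=\frac{r\,h(x+1)}{h(x)}\quad(0<x\le L-1).
\]
For $0<x\le1$, \eqref{sig} gives $\sigma(-2x)=\sigma(-x)-1$. Hence \eqref{A}
becomes
\begin{equation}\label{gd}
g(x)=g(2x)\qquad(0<x\le1).
\end{equation}
For $1<x\le L-1$, \eqref{K} says that $\rho(x)\ge1$, and \eqref{B} says that
$q\rho(x)+p/\rho(x-1)\le1$. Thus
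\[
0\le q\bigl(\rho(x)-1\bigr)\le p\bigl(1-1/\rho(x-1)\bigr)
\le p\bigl(\rho(x-1)-1\bigr),
\]
and so $1\le\rho(x)\le\rho(x-1)$. Since $L>3$, it follows that
\begin{equation}\label{rho}
1\le\rho(x+j)\le\rho(x)\qquad
\text{for $0<x\le1$ and integers $0\le j\le L-1-x$.}
\end{equation}
On $(1,2]$ we have $g(x)\le r^{\sigma(L-x)-\sigma(-x)}\le r^{-\sigma(-L)}$, by
\eqref{hb} and \eqref{carry}. By \eqref{rho} the same bound holds on $(0,1]$.
So $S=\sup_{(0,2]}g$ is finite and positive, and $S=\sup_{(0,1]}g$ by \eqref{gd}.

\paragraph{A set on which $g$ is nearly constant.}
Fix $\lambda>1$ with $\lambda^{L+1}<1/r$, and choose $x_0\in(0,1]$ with
$g(x_0)\ge S/\lambda$. Let
\[
G=\{x\in(0,L]:\ 2^nx-x_0\in\mathbb Z\text{ for some integer }n\ge0\}.
\]
For $x\in(0,1]$, let $x'\in(0,1]$ be congruent to $2x$ modulo $1$. Then
$g(x)=g(2x)\ge g(x')$ by \eqref{gd} and \eqref{rho}. If $x\in G\cap(0,1]$,
iterating $x\mapsto x'$ leads to $x_0$. For such $x$ we therefore have
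$S/\lambda\le g(x)\le S$, and hence $\rho(x)\le\lambda$. Every point of $G$ has
the form $x+j$ with $x\in G\cap(0,1]$ and an integer $0\le j<L$. So \eqref{rho}
gives
\begin{equation}\label{flat}
S/\lambda\le g\le S\lambda^{L}\qquad\text{on }G .
\end{equation}

\paragraph{The contradiction.}
Let $t=2^{-d-1}(2-x_0)$. Both $L-t$ and $L-2t$ lie in $G$ (take $n=d+1$ and
$n=d$), and $h(L-t)=h(L-2t)$ by \eqref{C}. The last binary one of the fractional
part of $-L$ is in place $d$. The first binary one of $t$ is in place $d+1$, and
that of $2t$ is in place $d$. So $c(t,-L)=0$ and $c(2t,-L)\ge1$. By \eqref{sig}
and \eqref{carry},
\[
\frac{g(L-t)}{g(L-2t)}=r^{\sigma(2t-L)-\sigma(t-L)}\ge\frac1r>\lambda^{L+1}.
\]
This contradicts \eqref{flat} and proves Theorem~\ref{ext}. \qed

\end{document}
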